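\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\title{Efficient and Strategy-Proof Marginal Mechanisms\\ Are Sequential Dictatorships}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents with responsive preferences exchange indivisible objects without money, and each must leave with as many objects as she brought. A \emph{marginal} mechanism asks them only to rank single objects. I characterize the efficient and strategy-proof marginal mechanisms on the domain of all strict rankings. For any number of agents, each holding at least two objects, these are exactly the \emph{sequential dictatorships}. The bound of two is sharp.

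Earlier dictatorship theorems for multi-object assignment among three or more agents rely on non-bossiness. This one needs no auxiliary axiom, and it uses very little of efficiency: it is enough that no mutually beneficial one-for-one swap remains. The proof attaches a matroid to each agent's options and shows that its beta invariant cannot depend on the other agents' reports.
\end{abstract}

\section{Introduction}

Workers who trade shifts exchange bundles of indivisible objects under two constraints: no money changes hands, and nobody's number of objects changes. There are too many bundles to rank, so platforms ask for rankings of single objects. \citet{MW25} call mechanisms that use only this information \emph{marginal} and ask how much they can accomplish. Their positive results concern rankings with at most three tiers. What can a designer do when rankings are unrestricted? She cannot have efficiency, strategy-proofness, and individual rationality together. She might still hope to keep the first two and give every agent some protection, such as the right to retain one favorite shift.

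The customary answer is that only dictatorships remain. But the theorems behind this answer \citep{Papai01,EK03,Hatfield09} assume more than efficiency and strategy-proofness. They require \emph{non-bossiness}, directly or through a condition on group incentives: an agent who does not change her own bundle must not change anyone else's. \citet{Thomson16} argues that the main justification for this axiom is technical convenience. Nor is it innocuous. With divisible goods, bossiness is exactly what allows efficient and strategy-proof mechanisms to escape dictatorship \citep{SS81,KO02}. A designer willing to accept a bossy mechanism therefore learns little from the existing theorems.

I show that marginal mechanisms have no such escape. If every agent holds at least two objects, then every efficient and strategy-proof marginal mechanism is a sequential dictatorship. One fixed agent always takes her favorite objects. Her report determines who chooses next, the first two reports determine who chooses third, and so on. There is no restriction on the number of agents, and endowments may differ in size.

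The conclusion survives if efficiency is replaced by \emph{pair efficiency}, which only rules out mutually beneficial swaps of one object for another. This is a modest demand on a platform whose users could arrange such swaps themselves. Yet a strategy-proof marginal mechanism that meets it must let one agent take whatever she likes from everyone else. It must also be fully efficient, however the rankings extend to bundles.

Without non-bossiness, one cannot compare profiles by changing one report at a time, since any change may rearrange everyone else's bundles. I work instead with the \emph{menu} of bundles that an agent can obtain given the others' reports. The menu is a matroid, and its beta invariant is an alternating sum that is largest precisely when every bundle is obtainable. The central step shows that this number is the same at all profiles. It then suffices to find one agent whose menu is complete at one profile.

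\paragraph{Relation to the literature.}
The closest result is that of \citet{Hatfield09}: with fixed quotas and responsive preferences, strategy-proof, efficient, and non-bossy mechanisms are sequential dictatorships. He does not assume that mechanisms are marginal, so neither theorem contains the other. I do not settle whether non-bossiness can be dropped for non-marginal mechanisms. The related characterizations of \citet{HL15}, \citet{BM24}, and \citet{CY26} also assume non-bossiness. When two agents divide all the objects the axiom is automatic, and \citet{KM01} obtain a dictatorship theorem for two agents in a model without quotas. For divisible goods, \citet{Momi17} dispenses with non-bossiness when there are at least as many goods as agents. There the agent who receives everything may vary with the profile.

The conflict with individual rationality goes back to \citet{Sonmez99}, and \citet{MW21,MW25} study coarse domains that avoid it. Pair efficiency is due to \citet{Ekici24}. With one object per agent, \citet{DK25} show that it implies efficiency for non-wasteful, strategy-proof, and non-bossy mechanisms, and they ask whether non-bossiness is needed. \citet{MNO26} remove it for obviously strategy-proof mechanisms. My result removes it for marginal mechanisms with two or more objects per agent.

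The proof borrows three ideas. The link between ordinal optimality and matroids is due to \citet{Gale68}, and the beta invariant to \citet{Crapo67}. Taking alternating sums of a feasibility constraint over agents' reports is familiar from the study of budget balance \citep{Walker80}.

\paragraph{Organization.}
Section~\ref{sec:model} sets up the model. Section~\ref{sec:main} states the characterization and discusses its consequences and limits. Section~\ref{sec:proof} contains the proof.

\section{Model}\label{sec:model}

There are agents $I=\{1,\dots,n\}$ and a finite set $O$ of objects. The endowments $\omega(i)\subseteq O$ are disjoint, and $k_i=|\omega(i)|$ is the \emph{quota} of $i$. Unless stated otherwise, $k_i\geq 2$ for every $i$. An \emph{allocation} $\mu$ gives the agents disjoint bundles with $|\mu(i)|=k_i$. In balanced exchange every object has an owner. I also allow unowned objects, so the model covers assignment with fixed quotas. I write $A+x$ for $A\cup\{x\}$ and $A-x$ for $A\setminus\{x\}$.

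\subsection{Responsive preferences and marginal mechanisms}

A \emph{ranking} is a strict order on $O$, and $\mathcal S$ is the set of all rankings. The initial segments of a ranking are its \emph{upper sets}. The first $k_i$ objects in $i$'s ranking form her \emph{top bundle}. A preference over bundles of size $k_i$ is \emph{responsive} to $\succ_i$ if replacing an object by a higher-ranked one is always a strict improvement.

A \emph{marginal mechanism} $\varphi$ maps each profile in $\mathcal S^I$ to an allocation. It is \emph{strategy-proof} if no agent ever gains from misreporting, whichever preference responsive to her true ranking she has. This implies
\begin{equation}\label{eq:sp}
|\varphi_i(\succ)\cap U|\;\geq\;|\varphi_i(\succ_i',\succ_{-i})\cap U|
\quad\text{for all $\succ$, $i$, $\succ_i'$ and all upper sets $U$ of $\succ_i$.}
\end{equation}
Indeed, $i$ may have additive values that agree with $\succ_i$ and are arbitrarily close to one on $U$ and to zero elsewhere.

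Given $\succ_{-i}$, the \emph{menu} of $i$ is the function
\[
r_i(A)=\max_{\succ_i\in\mathcal S}|\varphi_i(\succ_i,\succ_{-i})\cap A|,\qquad A\subseteq O.
\]
For $x\notin A$, I call $r_i(A+x)-r_i(A)$ an \emph{increment at $x$}.

\begin{proposition}\label{prop:menu}
Suppose that \eqref{eq:sp} holds. If $A$ is the set of objects that $i$ ranks above $x$, then $r_i(A+x)-r_i(A)$ equals one if she receives $x$ and zero otherwise. Moreover, $r_i$ is the rank function of a matroid of rank $k_i$.
\end{proposition}

\begin{proof}
By \eqref{eq:sp}, $i$ receives exactly $r_i(U)$ objects from each of her upper sets $U$. This gives the first claim, and so all increments are zero or one. Clearly $r_i(\emptyset)=0$ and $r_i(O)=k_i$. For submodularity, take distinct $a,b\notin A$, and let $X$ be $i$'s bundle when her ranking begins with $A$, then $b$, then $a$. Then
\[
r_i(A+a)\geq|X\cap(A+a)|=r_i(A)+r_i(A+a+b)-r_i(A+b).\qedhere
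\]
\end{proof}

A set $A$ is \emph{independent} if $r_i(A)=|A|$. An object $x$ is \emph{free} for $i$ if $r_i(A+x)=r_i(A)+1$ whenever $x\notin A$ and $|A|<k_i$. The menu is \emph{full} if $r_i(A)=\min\{|A|,k_i\}$ for all $A$ or, equivalently, if all objects are free. An agent with a full menu receives her top bundle.

\subsection{Efficiency properties}

Following \citet{MW25}, an allocation is \textbf{unambiguously efficient} if it is Pareto efficient for all preferences responsive to the agents' rankings. It is \textbf{pair-efficient} if the following holds:
\begin{quote}
Whenever $i$ receives $z$ but not $x$, and $x\succ_i z$, the object $x$ is assigned to an agent who also ranks $x$ above $z$.
\end{quote}
If this fails, $i$ can profitably swap $z$ for $x$, either with a willing partner or because $x$ is unassigned. Hence unambiguous efficiency implies pair efficiency. A mechanism has either property if all of its outcomes do.

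\section{Combining Efficiency and Strategy-Proofness}\label{sec:main}

A \textbf{sequential dictatorship} consists of a fixed first agent and a rule that names each subsequent agent as a function of the rankings of those named before her. Each agent is named once and receives her $k_i$ best remaining objects. Such a mechanism need not be non-bossy.

\begin{example}
There are three agents. They choose in the order $1,2,3$ if $a\succ_1 b$, and in the order $1,3,2$ otherwise. By reversing $a$ and $b$ at the bottom of her ranking, agent $1$ can change the others' bundles while keeping her own. \hfill$\circ$
\end{example}

The main result says that this is the only kind of bossiness available.

\begin{theorem}\label{thm:main}
Suppose that every agent is endowed with at least two objects. For a marginal mechanism $\varphi$, the following are equivalent:
\begin{enumerate}
\item $\varphi$ is strategy-proof and pair-efficient.
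\item $\varphi$ is strategy-proof and unambiguously efficient.
\item $\varphi$ is a sequential dictatorship.
\end{enumerate}
\end{theorem}

Relaxing individual rationality thus buys the designer very little. Apart from the first agent, nobody can be guaranteed a single object of her choice. If all objects are owned and everyone has the same ranking, one agent receives the best objects and another the worst. Drawing lots for the roles restores symmetry, but always in the same way. The next result is a multi-object counterpart, without non-bossiness, of a theorem of \citet{Bade20}.

\begin{corollary}
Suppose that all quotas are equal. Take any strategy-proof and pair-efficient marginal mechanism and assign the agents to its roles uniformly at random. At every profile, the resulting lottery is that of random serial dictatorship.
\end{corollary}

\begin{proof}
Condition on the occupants of the roles called so far. Their rankings determine the next role, and its occupant is uniformly distributed over the remaining agents. So the order of the agents is uniform.
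\end{proof}

Neither the bound on quotas nor the strictness of rankings can be dropped. With one object per agent, top trading cycles \citep{SS74} is efficient and strategy-proof \citep{Roth82} and has no dictator. As for ties, a single additional report is enough.

\begin{example}
There are three agents and no unowned objects. Agent $3$ may report a ranking or complete indifference. The agents choose in the order $1,3,2$ in the first case and $2,1,3$ in the second. This is unambiguously efficient, and neither $1$ nor $2$ can gain by lying. If $3$ feigns indifference, all of $1$'s top bundle goes to $1$ and $2$, so $3$ receives a bundle that she could have chosen anyway. The mechanism is therefore strategy-proof, but no agent always receives her top bundle. \hfill$\circ$
\end{example}

\section{Finding the Dictator}\label{sec:proof}

Until the final proof, let $n\geq2$ and fix a pair-efficient marginal mechanism $\varphi$ that satisfies \eqref{eq:sp}.

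\paragraph{Proof roadmap for Theorem~\ref{thm:main}.}
Section~\ref{sec:invariance} shows that a menu that is full at one profile is full at all profiles. Section~\ref{sec:existence} exhibits an agent and a profile with a full menu. That agent is the first dictator, and Section~\ref{sec:induction} concludes by induction.

\subsection{Invariance of Full Menus}\label{sec:invariance}

For a matroid on $O$ with rank function $r$ and rank $k$, the \emph{beta invariant} is
\[
\beta(r)=(-1)^k\sum_{A\subseteq O}(-1)^{|A|}r(A).
\]
The following fact is a consequence of the deletion--contraction formula of \citet{Crapo67}. I include the short argument.

\begin{lemma}\label{lem:beta}
If $m=|O|\geq2$, then $\beta(r)\leq\binom{m-2}{k-1}$, with equality if and only if $r$ is full.
\end{lemma}

\begin{proof}
The proof is by induction on $m$, for all $0\leq k\leq m$. Binomial coefficients outside the usual range are zero.

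Suppose first that some $e$ has $r(\{e\})=0$ or $r(O-e)=k-1$. All increments at $e$ are then equal, so $\beta(r)=0$. If $k\in\{0,m\}$, then $r$ is full and the bound is zero. Otherwise $r$ is not full and the bound is positive.

Now suppose that there is no such $e$. If $m=2$, then $k=1$, $r$ is full, and $\beta(r)=1$. If $m\geq3$, take any $e$ and define $r'(A)=r(A)$ and $r''(A)=r(A+e)-1$ for $A\subseteq O-e$. These are matroids of ranks $k$ and $k-1$. Splitting the sum according to whether $e\in A$ gives
\[
\beta(r)=\beta(r')+\beta(r'')\leq\binom{m-3}{k-1}+\binom{m-3}{k-2}=\binom{m-2}{k-1}.
\]
If $r$ is full, so are $r'$ and $r''$, and equality holds. If not, choose $e$ outside some dependent set of size $k$. Then $r'$ is not full and the inequality is strict.
\end{proof}

\begin{proposition}\label{prop:invariance}
For every agent $h$, the number $\beta(r_h)$ does not depend on $\succ_{-h}$.
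\end{proposition}

The proof needs some terminology. Let $\mathcal G\subseteq\mathbb R^{\mathcal S}$ be the linear span of the indicators of the events ``$A$ is the set of objects above $x$,'' over all $x$ and $A$. By Proposition~\ref{prop:menu}, for each $C\subseteq O$ and fixed $\succ_{-i}$, the function $\succ_i\,\mapsto|\varphi_i(\succ)\cap C|$ belongs to $\mathcal G$.

A \emph{test} is a linear functional on $\mathbb R^{\mathcal S}$, that is, a weighted sum over one agent's rankings. I use three kinds:
\begin{itemize}
\item A \emph{point test} evaluates a function at one ranking.
\item A \emph{transposition test} takes the difference between two rankings that differ only in the order of two adjacent objects, called its \emph{pair}.
\item A \emph{null test} is any test that vanishes on $\mathcal G$.
\end{itemize}
On $\mathcal G$, a transposition test is unaffected if the objects above its pair, or those below it, are reordered in the same way in both rankings. This is immediate for each of the spanning indicators.

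\begin{proof}[Proof of Proposition~\ref{prop:invariance}]
A \emph{design} assigns one such test to each agent other than $h$, and a transposition test to at least one of them. Let $D$, $L$, and $G$ be the sets of agents with point, transposition, and null tests, respectively. Tests for different agents commute. Applying all of them to $\beta(r_h)$, as a function of $\succ_{-h}$, gives the \emph{value} of the design.

Suppose that $\beta(r_h)$ is not constant. Adjacent transpositions connect $\mathcal S$, so some design has nonzero value. Among such designs, take one with $|D|$ minimal and, subject to that, $|L|$ minimal.

\medskip\noindent\textbf{Step 1: Changes that preserve the value.}
The rankings of the agents in $D$ can be changed at will. Otherwise some adjacent transposition by one of them would change the value, giving a design with nonzero value and a smaller $D$.

Next, suppose that $|L|\geq2$ and take $l\in L$. Applying all the tests except that of $l$ leaves a function of $\succ_l$. Every null test vanishes on this function, since otherwise $l$ could be moved from $L$ to $G$. By finite-dimensional duality, the function lies in $\mathcal G$. Hence the objects above $l$'s pair, and those below it, can be reordered without changing the value. The new design is again minimal, so this can be done for each member of $L$ in turn.

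\medskip\noindent\textbf{Step 2: Choosing a set of objects.}
I claim that the design can be arranged so that some nonempty sets $C\subseteq O$ and $L'\subseteq L$ satisfy:
\begin{enumerate}
\item[(i)] The pair of each agent in $L$ is contained in $C$ or disjoint from $C$.
\item[(ii)] $C$ is an upper set of both rankings of each agent in $L'$, and $|C|\leq\sum_{l\in L'}k_l$.
\end{enumerate}

If $L=\{l\}$, let $L'=L$. Let $C$ be $l$'s pair if it occupies her first two positions, and let $C$ consist of her first object otherwise.

If $|L|\geq2$, let $Z$ be the union of the pairs. If some $l\in L$ ranks an object $x\notin Z$ above her pair, move $x$ to her first position and take $C=\{x\}$ and $L'=\{l\}$. Otherwise every agent in $L$ ranks only objects of $Z$ above her pair. Reorder the objects below each pair so that the rest of $Z$ comes next, and take $C=Z$ and $L'=L$. Then $|C|\leq2|L|\leq\sum_{l\in L}k_l$.

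This proves the claim. Note that (ii) implies $C\neq O$, since $h\notin L'$. Finally, let every agent in $D$ rank the objects of $C$ last.

\medskip\noindent\textbf{Step 3: Accounting for $C$.}
Consider any profile at which the agents in $D$ report these rankings and each agent in $L$ reports one of her two. The reports of $h$ and of $G$ are arbitrary. Suppose that some $x\in C$ is unassigned or goes to an agent in $D$. By (ii), some $l\in L'$ then receives an object $z\notin C$, and $x\succ_l z$. Every agent in $D$ ranks $z$ above $x$, so this violates pair efficiency. Therefore
\[
|\varphi_h\cap C|=|C|-\sum_{g\in G}|\varphi_g\cap C|-\sum_{l\in L}|\varphi_l\cap C|.
\]
Fix $\succ_h$ and apply the design to the right-hand side. The constant vanishes because $L\neq\emptyset$. The term of each $g\in G$ vanishes under her null test. By Proposition~\ref{prop:menu}, the transposition of $l\in L$ changes her bundle at most by exchanging one object of her pair for the other. So her term vanishes by (i). Thus the design sends $|\varphi_h\cap C|$ to zero, for every $\succ_h$.

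\medskip\noindent\textbf{Step 4: The contradiction.}
Take $x\in C$, $y\notin C$, and $A\subseteq O\setminus\{x,y\}$. Compare a ranking of $h$ that begins with $A,y,x$ and the ranking obtained from it by transposing $x$ and $y$. By Proposition~\ref{prop:menu}, the difference in $|\varphi_h\cap C|$ is
\[
d(A)=r_h(A+x+y)-r_h(A+y)-r_h(A+x)+r_h(A).
\]
By Step 3, the design sends each $d(A)$ to zero. But
\[
\beta(r_h)=(-1)^{k_h}\sum_{A\subseteq O\setminus\{x,y\}}(-1)^{|A|}d(A).
\]
So the value of the design is zero, a contradiction.
\end{proof}

\subsection{Existence of a Full Menu}\label{sec:existence}

I now turn to profiles at which each agent likes an object that the others dislike. The first lemma describes what pair efficiency forces there.

Fix a profile, a list $Y$ of distinct objects, and a set $E$ of at most one object that is not on the list. Let $T_g$ consist of $g$'s best $k_g-|E|$ objects outside $E$. Agent $g$ \emph{spurns} $y\in Y$ if $y\notin T_g$ and every object outside $E$ that she ranks below $y$ comes later in $Y$. A \emph{claimant} of $y$ is an agent $p$ who has $y\in T_p$ and spurns every later object of $Y$ that is not in $T_p$. Unless specified, $E=\emptyset$.

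\begin{lemma}\label{lem:spurn}
If every object in $Y$ has a claimant, then every object in $Y$ is assigned to an agent who does not spurn it.
\end{lemma}

\begin{proof}
Let $y$ be the last object in $Y$ for which the conclusion fails, and let $p$ be a claimant of $y$. She does not receive $y$. Since she receives at least $|T_p|$ objects outside $E$, she receives some $z\notin E\cup T_p$, and $y\succ_p z$. By pair efficiency, $y$ goes to an agent who ranks it above $z$. That agent spurns $y$, so $z$ comes later in $Y$. But then $p$ spurns $z$ and receives it, contrary to the choice of $y$.
\end{proof}

In applying the lemma, I use without further mention that $|O|\geq k_g+2(n-1)$. Thus the last $2n-2$ objects of a ranking are never in the top bundle.

Fix distinct objects $y_1,\dots,y_n$, the \emph{$y$-objects}. Whenever an agent is said to rank some $y$-objects last, she ranks them in order of their indices, with lower indices higher. A ranking of $g$ is \emph{standard} if it has $y_g$ first and the other $y$-objects last. For $i\neq g$, it is \emph{$i$-standard} if it has this form except that $y_i$ may be anywhere below $y_g$.

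\begin{lemma}\label{lem:irrelevant}
Suppose that all agents other than $i$ report $i$-standard rankings and that $y_l$ is free for $i$, where $l\neq i$. Then $i$'s menu does not change when $l$ switches to another $i$-standard ranking.
\end{lemma}

\begin{proof}
Let $x=y_l$. Apply Lemma~\ref{lem:spurn} with $Y=(y_g)_{g\neq i}$ and $E=\{y_i\}$, where $g$ is a claimant of $y_g$. Before and after the switch, and whatever $i$ reports, $x$ goes to $i$ or $l$. Agent $l$ ranks $x$ first both times, so she receives it both times or neither time. The same is then true of $i$. Hence $i$'s two menus have the same increments at $x$, and $x$ is free in both.

These increments determine the menu. Since $x$ is free, a set $S\subseteq O-x$ of size $k_i$ is independent if and only if $r_i(S+x)=r_i(S)$. By pair efficiency, $i$ does not receive $x$ when she ranks it last. So $r_i(O-x)=k_i$, and the independent subsets of $O-x$ are exactly the subsets of these independent sets $S$. Finally, for $A\subseteq O-x$, the set $A+x$ is independent if and only if $A$ is independent and $|A|<k_i$.
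\end{proof}

At a profile of standard rankings, say that $i$ \emph{beats} $l$ if $y_l$ is free for $i$.

\begin{lemma}\label{lem:complete}
At any profile of standard rankings and for any $i\neq l$, either $i$ beats $l$ or $l$ beats $i$.
\end{lemma}

\begin{proof}
Keep the rankings of all other agents fixed. Let $U=\{y_i,y_l\}$, and for $u\in U$ let $u'$ be the other element. For each $u\in U$, choose two rankings for $l$:
\begin{itemize}
\item $\lambda_u$ has $u$ first, $u'$ second, and the remaining $y$-objects last.
\item $\nu_u$ has $u$ first and all other $y$-objects last.
\end{itemize}
Take $\nu_{y_l}$ to be $l$'s given ranking. Against $\lambda_u$, both objects of $U$ go to $\{i,l\}$ whatever $i$ reports. This is Lemma~\ref{lem:spurn} with $Y=(y_1,\dots,y_n)$, where $l$ is a claimant of both. Against $\nu_u$, the object $u$ goes to $i$ or $l$, by the same lemma with $u'$ moved from $Y$ to $E$. As $l$ ranks $u$ first in both cases, $i$'s increments at $u$ are the same against $\lambda_u$ and $\nu_u$.

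Next I show that $i$ receives the same subset of $U$ against $\lambda_{y_i}$ and $\lambda_{y_l}$. The set $U$ is an upper set of both rankings, so $l$ receives the same number of objects from $U$ under both, and hence so does $i$. Let $u$ be the object of $U$ that $i$ ranks higher. Moving $u'$ to her last position does not affect whether she receives $u$. After this move, pair efficiency gives $u'$ to $l$ under both of $l$'s rankings. So $l$ receives $u$ under both or neither, and the same holds for $i$, as required.

Let $r$ be $i$'s menu against $\lambda_{y_l}$. By the above, for each $u\in U$, its increments at $u$ are also those against $\lambda_{y_i}$ and against $\nu_u$. It has two further properties, for $Z\subseteq O\setminus U$ and $u\in U$:
\begin{align}
r(Z+u)=r(Z)\;&\Longrightarrow\; r(Z\cup U)=r(Z),\label{eq:a}\\
|Z|\leq k_i-2\;&\Longrightarrow\; r(Z\cup U)-r(Z+u')=r(Z+u)-r(Z).\label{eq:b}
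\end{align}

If \eqref{eq:a} fails, let $i$'s ranking begin with $Z,u,u'$ and let $l$ report $\lambda_{u'}$. Then $i$ receives $u'$ and $l$ receives $u$, which violates pair efficiency.

For \eqref{eq:b}, both sides are increments at $u$ and may be computed against $\nu_u$. It suffices to show that $u'$ is free for $i$ there. Take $A\not\ni u'$ with $|A|<k_i$. Let $i$'s ranking begin with $A,u'$ and have the remaining $y$-objects last. For $Y=(y_1,\dots,y_n)$, agent $i$ is a claimant of $u'$, agent $l$ is a claimant of $u$, and everyone but $i$ spurns $u'$. So $i$ receives $u'$, proving \eqref{eq:b}.

Suppose that $r(U)>0$. I claim that $r(Z+u)=r(Z)+1$ for all $u\in U$ and all $Z\subseteq O\setminus U$ with $|Z|<k_i$. For $Z=\emptyset$ this follows from \eqref{eq:a}. Otherwise take $a\in Z$. By induction and \eqref{eq:b},
\[
r(Z\cup U)\geq r((Z-a)\cup U)=r(Z-a)+2>r(Z),
\]
and \eqref{eq:a} proves the claim. Together with \eqref{eq:b}, the claim shows that $y_l$ is free in $r$, and hence against $\nu_{y_l}$. So $i$ beats $l$.

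If instead $r(U)=0$, then by reporting $\lambda_{y_l}$ agent $l$ receives all of $U$, whatever $i$ reports. The preceding case then applies with the roles of $i$ and $l$ exchanged, so $l$ beats $i$.
\end{proof}

Fix $n$ further distinct objects $t_1,\dots,t_n$. Let $\succ^*$ be a profile at which each $g$ ranks $y_g$ first and $t_g$ second, and ends her ranking with the other $t$-objects in order of their indices, followed by the other $y$-objects. These rankings are standard. By Lemma~\ref{lem:spurn} with $Y=(t_1,\dots,t_n,y_1,\dots,y_n)$, each $g$ receives $y_g$ and $t_g$ at $\succ^*$.

\begin{lemma}\label{lem:transitive}
Let $h,j<l$ be distinct. At $\succ^*$, if $j$ beats $h$ and $h$ beats $l$, then $j$ beats $l$.
\end{lemma}

\begin{proof}
Suppose that $j$ does not beat $l$. By Lemma~\ref{lem:complete}, $l$ beats $j$. Define standard rankings
\[
\succ_h':\ y_h,\,t_j,\,t_l,\dots\qquad\qquad \succ_j':\ y_j,\,t_l,\,t_j,\dots
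\]
in which all other objects are ordered as in $\succ_h^*$ and $\succ_j^*$, respectively. Agents who are not mentioned below report as in $\succ^*$. Let $Y=(t_l,\dots,t_n,y_1,\dots,y_n)$.

\emph{Only $h$ changes her report.} I first show that $\{y_h,t_l\}$ is independent in $h$'s menu at $\succ^*$. By Lemma~\ref{lem:irrelevant}, this menu is unchanged if $l$ switches to a standard ranking that ends with the objects of $Y$ other than $y_l$, in list order. Let $h$ then rank $y_h,t_l$ first and the rest of $Y$ last, in list order. She is a claimant of both objects and all others spurn them. Every other $t_g$ or $y_g$ on the list has claimant $g$. So she receives both.

Now let $h$ report $\succ_h'$ against $\succ^*_{-h}$. Since $j$ beats $h$, agent $j$'s menu is as at $\succ^*$, and she receives $t_j$. Thus $r_h(\{y_h,t_j\})=1$, while $r_h(\{y_h,t_l\})=2$. So $h$ receives $t_l$, and $l$ does not. Moreover, $j$ still does not beat $l$, so $l$ beats $j$ at this profile too.

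\emph{Only $j$ changes her report.} Let $j$ report $\succ_j'$. Since $l$ beats $j$ at $\succ^*$, agent $l$'s menu is unchanged and she receives $t_l$. Thus $r_j(\{y_j,t_l\})=1$, while $r_j(\{y_j,t_j\})=2$. So $j$ receives $t_j$ but not $t_l$.

\emph{Both change their reports.} By Lemma~\ref{lem:irrelevant}, $j$'s menu is as at $\succ^*$, so again she receives $t_j$ but not $t_l$. By the same lemma, $l$'s menu is as it was when only $h$ changed her report, so $l$ does not receive $t_l$. Every $t_g$ or $y_g$ on the list $Y$ has claimant $g$, and all agents outside $\{h,j,l\}$ spurn $t_l$. Hence $h$ receives $t_l$. But $t_j\succ_h' t_l$ and $t_l\succ_j' t_j$, which violates pair efficiency.
\end{proof}

\begin{proposition}\label{prop:existence}
Some agent has a full menu at $\succ^*$.
\end{proposition}

\begin{proof}
First, some agent beats all others at $\succ^*$. Suppose inductively that $j<l$ beats every other agent with index below $l$. If $j$ beats $l$, keep $j$. If not, Lemma~\ref{lem:transitive} implies that no agent with index below $l$ beats $l$. By Lemma~\ref{lem:complete}, $l$ then beats them all.

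Let $h$ beat all others. Applying Lemma~\ref{lem:irrelevant} to one agent at a time shows that $h$'s menu is the same at all profiles of $h$-standard rankings. Each $y_g$ with $g\neq h$ is free in this menu. Let $s$ be any other object, and let $Y$ list $s$ followed by $(y_g)_{g\neq h}$. Let each $g\neq h$ rank $y_g$ first and the rest of $Y$ last, in list order. These rankings are $h$-standard. Take $A\not\ni s$ with $|A|<k_h$, and let $h$'s ranking begin with $A,s$ and end with the remaining objects of $Y$, in list order. She is a claimant of $s$ and all others spurn it, so by Lemma~\ref{lem:spurn} she receives $s$. Hence all objects are free for $h$.
\end{proof}

\subsection{From One Dictator to a Sequence}\label{sec:induction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under a sequential dictatorship, the objects left at an agent's turn do not depend on her report. She receives her unique best bundle among them, for every responsive preference. This gives strategy-proofness. An allocation that makes nobody worse off must give the first agent the same bundle, then the second, and so on. Thus 3 implies 2, and 2 implies 1 as noted earlier.

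To show that 1 implies 3, I prove a slightly stronger statement by induction on $n$. Let each agent have a finite set of \emph{messages}. Each message induces a ranking, and each ranking is induced by some message. Suppose that a map from message profiles to allocations is pair-efficient and satisfies \eqref{eq:sp} with respect to the induced rankings, where deviations range over all messages. Then it is a sequential dictatorship in which each agent is named as a function of her predecessors' messages.

For $n=1$ this follows from pair efficiency. Let $n\geq2$. A \emph{selection} picks one message for each agent and each ranking, and so defines a marginal mechanism. By Proposition~\ref{prop:existence}, some agent has a full menu at one profile of this mechanism. By Lemma~\ref{lem:beta} and Proposition~\ref{prop:invariance}, her menu is always full, so she always receives her top bundle. She can be identified at any profile of identical rankings as the recipient of the first object. Two selections that differ in one message share such a profile, and so have the same dictator. Changing one message at a time, all selections have the same dictator $h$. Every message profile belongs to some selection, so $h$ always receives her top bundle.

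Fix a message of $h$, with top bundle $S$. The other agents' messages induce all rankings of $O\setminus S$. The allocation of these objects among them is pair-efficient and satisfies \eqref{eq:sp}. By the induction hypothesis it is a sequential dictatorship, which completes the proof.
\end{proof}

\end{document}
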